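\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\urd}{\mathcal{U}^{r,d}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title{Limit graphings as closures of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short proof of Elek's theorem that weak
limits of bounded degree graphs are represented by topological graphings.
The graphing is a compactification of the union of the graphs, obtained
by coloring cycles with three colors.

\section{Introduction}

We begin with the notion of convergence due to Benjamini and Schramm
\cite{BS}. Fix $d\geq 1$. Our finite graphs are simple and nonempty, with
degrees at most $d$. The {\it $r$-ball} $B_r(v)$ is the subgraph induced by
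the vertices within distance $r$ of $v$, rooted at $v$. Let $\urd$ be the
set of types of $r$-balls with degrees at most $d$, up to root preserving
isomorphism; we regard $r$ as part of the type. For $\cA\in\urd$, let
$p_G(\cA)$ be the proportion of vertices of the finite graph $G$ whose
$r$-ball has type $\cA$. A sequence $\{G_n\}_{n=1}^\infty$ is
{\it weakly convergent} if $p_{G_n}(\cA)$ converges for all $r\geq 1$ and
$\cA\in\urd$.

A {\it topological graphing} $\cG=\{X,T_1,\dots,T_k,\mu\}$ consists of a
compact metric space $X$, a Borel probability measure $\mu$ on $X$, and
continuous involutions $T_i$ of $X$ that preserve $\mu$. Join distinct
points $x,y\in X$ whenever $y=T_ix$ for some $i$. The components of this
graph are the {\it leafgraphs}. We write $X_\cA$ for the set of points whose
$r$-ball has type $\cA\in\urd$, and put $p_\cG(\cA)=\mu(X_\cA)$.

Limit graphings are usually built on a space of isomorphism classes of
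labeled rooted graphs. Elek \cite{Elek} and Hatami, Lov\'asz and Szegedy
\cite{HLS} label by proper colorings of all powers of the graphs. The
Bernoulli construction uses independent random labels; see \cite{AL},
\cite[Chapter 18]{Book} and, for group actions, \cite[Section 3]{AGV}. It
gives a measurable graphing, which can then be compactified \cite{Compact}.
In each case one sets up the space of labeled graphs, checks that moving
the root preserves the measure, and identifies the graph encoded by a point
with the leafgraph through that point.

Here we take the closure of the vertices of the graphs $G_n$ in a product
of three-point sets, on which the involutions permute the coordinates. No
space of rooted graphs, random labeling or identification of the limit
leafgraphs is needed. The one thing to arrange is that fixed point sets are
open, and for this it suffices that cycles are $3$-colorable.

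That use of three colors is classical for the Stone--\v{C}ech
compactification \cite{Ellis,Katetov,Frolik}. The closest earlier argument
is that of Matte Bon and Tsankov \cite[Section 2]{MT}, who use it to make
stabilizers vary continuously and then pass to a metrizable quotient by
Gelfand duality. Lemma \ref{fix} is their argument, run directly in a
countable product. Limits of uniform measures on a compactified union of
graphs are used for sofic approximations by Alekseev and Finn-Sell
\cite{AF}, and taking such limits in a shift space goes back at least to
Furstenberg \cite{Fur}. The contribution of this note is to combine these
devices into a direct proof of the following result.

\begin{theorem}[Elek \cite{Elek}]\label{main}
Every weakly convergent sequence $\{G_n\}_{n=1}^\infty$ of finite graphs
with degrees at most $d$ admits a topological graphing $\cG$ with
$p_\cG(\cA)=\lim_{n\to\infty}p_{G_n}(\cA)$ for all $r\geq 1$ and
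$\cA\in\urd$.
\end{theorem}

\section{Constructing the limit graphing}

Let $V$ be the vertex set of the disjoint union of the graphs $G_n$. An edge
meets at most $2d-2$ others, so we can greedily split the edges into
$k=2d-1$ matchings. Let $T_i$ be the involution of $V$ that swaps the ends
of each edge of the $i$-th matching and fixes all other vertices. These
involutions generate a countable group $\Gamma$ of permutations of $V$,
which preserves each $V(G_n)$.

For each $g\in\Gamma$ choose a coloring $c_g:V\to\{0,1,2\}$ such that
\begin{equation}\label{color}
c_g(gv)=c_g(v)\quad\text{only if}\quad gv=v.
\end{equation}
To do so, go once around each cycle of $g$, using the colors
$2,0,1,0,1,\dots$

Let $F$ be the countable set of functions $V\to\{0,1,2\}$ consisting of all
$c_g\circ h$ with $g,h\in\Gamma$, together with the indicator functions of
single vertices. The indicators let us identify each $v\in V$ with the point
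$(f(v))_{f\in F}$ of the compact metrizable space $\{0,1,2\}^F$. Let $X$ be
the closure of $V$ in this space. As $f\circ g\in F$ for $f\in F$ and
$g\in\Gamma$, the formula
$$(gx)_f=x_{f\circ g}$$
defines an action of $\Gamma$ on $\{0,1,2\}^F$ by homeomorphisms. It extends
the action on $V$, so it preserves $X$. Thus $T_1,\dots,T_k$ are now
continuous involutions of $X$, and the leafgraph of a vertex of $G_n$ is its
component in $G_n$.

Let $\mu_n$ be the uniform probability measure on $V(G_n)\subset X$. We use
one standard fact: every sequence of Borel probability measures on a compact
metric space has a weakly convergent subsequence
\cite[Theorem 5.1]{Bill}. That is, there are $n_1<n_2<\dots$ and a Borel
probability measure $\mu$ on $X$ such that
\begin{equation}\label{weak}
\int\varphi\,d\mu=\lim_{j\to\infty}\int\varphi\,d\mu_{n_j}
\quad\text{for all continuous }\varphi:X\to\mathbb{R}.
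\end{equation}
Each $T_i$ preserves each $\mu_n$, because it permutes $V(G_n)$. Applying
(\ref{weak}) to $\varphi$ and to $\varphi\circ T_i$ shows that it preserves
$\mu$. Hence $\cG=\{X,T_1,\dots,T_k,\mu\}$ is a topological graphing. Its
ball statistics will follow from the next proposition.

\begin{proposition}\label{balls}
For all $r\geq 1$ and $\cA\in\urd$, the set $X_\cA$ is clopen in $X$.
\end{proposition}

We first treat fixed point sets.

\begin{lemma}\label{fix}
For all $g\in\Gamma$, the set $\Fix(g)=\{x\in X: gx=x\}$ is clopen in $X$.
\end{lemma}

\begin{proof}
The set $U=\{x\in X:(gx)_{c_g}=x_{c_g}\}$ contains $\Fix(g)$. It is clopen,
since it is defined by a condition on at most two coordinates. By
(\ref{color}), $g$ fixes every point of $U\cap V$, and these points are
dense in $U$ because $U$ is open. By continuity $g$ fixes every point of
$U$, so $\Fix(g)=U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{balls}]
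Let $W_r\subseteq\Gamma$ be the finite set of products of at most $r$
factors from $T_1,\dots,T_k$, including the identity. The vertices of
$B_r(x)$ are the points $gx$ with $g\in W_r$, and two distinct vertices
$gx,hx$ are adjacent exactly when $T_igx=hx$ for some $i$. So the type of
$B_r(x)$ depends only on which of the equations
$$gx=hx\qquad(g,h\in W_{r+1})$$
hold. Therefore $X_\cA$ is a finite Boolean combination of the clopen sets
$\Fix(h^{-1}g)$.
\end{proof}

A vertex of $G_n$ has the same $r$-ball in $X$ as in $G_n$, so
$\mu_n(X_\cA)=p_{G_n}(\cA)$. By Proposition \ref{balls} the indicator
function of $X_\cA$ is continuous. Now (\ref{weak}) and the weak convergence
of the graphs give
$$p_\cG(\cA)=\mu(X_\cA)=\lim_{j\to\infty}p_{G_{n_j}}(\cA)
=\lim_{n\to\infty}p_{G_n}(\cA).$$
This proves Theorem \ref{main}. \qed

\medskip
\noindent{\bf Remark.} The assumptions in \cite{Elek} that the graphs are
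connected and that $|V(G_n)|\to\infty$ were not used. As in \cite{Elek}, the
space $X$ is totally disconnected and the type of $B_r(x)$ is locally
constant at every point. To get $k=d+1$ as well, replace the greedy edge
coloring by Vizing's theorem, which splits the edges of each $G_n$ into
$d+1$ matchings. Finally, $X$ and the $T_i$ were built without using
convergence. If we build them from the union of all finite graphs with
degrees at most $d$, one of each isomorphism type, then the same space and
involutions serve for every weakly convergent sequence, and only $\mu$
varies.

\end{document}
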